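\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\setlist[enumerate]{leftmargin=*,label=(\roman*)}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}\newcommand{\HH}{\mathbb H}
\newcommand{\ee}{\mathbf e}\newcommand{\one}{\mathbf 1}
\newcommand{\Est}{E_{\rm st}}
\newcommand{\pro}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\codeg}{codeg}\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\relint}{relint}\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[The Batyrev--Nill conjecture]{The Batyrev--Nill conjecture on stringy $E$-polynomials of Gorenstein polytopes}
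\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Batyrev and Nill conjectured that the stringy $E$-function of every Gorenstein polytope satisfies the identities known for Hodge polynomials of Calabi--Yau manifolds. Nill and Schepers proved that it is a polynomial, and Knupfer and Nill determined its degree. We prove the rest of the conjecture: Serre duality and the Libgober--Wood identity. We also show that the conjectured list is complete. A linear relation holds for the stringy Hodge numbers of all Gorenstein polytopes of Calabi--Yau dimension $n$ if and only if it holds for the Hodge numbers of all Calabi--Yau $n$-folds. The main tool is a theta series defined for every rational cone, which yields a weak Jacobi form in the Gorenstein case. Finally, we show that in all large dimensions the reflexive polytopes are not connected by inclusions.
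\end{abstract}

\maketitle

\section{Introduction and main applications}

We begin with the results on Gorenstein polytopes. The theorem on rational cones behind them (Theorem~\ref{main}) is stated in the next section.

\subsection{Our setting}

Let $M,N$ be dual lattices of rank $D=d+1$. We place a $d$-dimensional lattice polytope $P$ in a hyperplane $\pro{\cdot}{w}=1$ of $M_\R$, where $w\in N$, and write $\sigma$ for the cone over $P$. The polytope is \emph{Gorenstein} if some $m\in M$ takes the value $1$ on all primitive ray generators of the dual cone $\sigma^\vee$. These generators are the vertices of the \emph{dual Gorenstein polytope} $P^\times$. The \emph{index} of $P$ is $r:=\pro mw$, and its \emph{Calabi--Yau dimension} is $n:=D-2r$. The case $r=1$ is that of reflexive polytopes.

A face $F$ of $\sigma$ has a dual face $F^*:=\sigma^\vee\cap F^\perp$. \emph{Throughout, $\dim F$ is the dimension of the cone $F$.} We write $h^*_F$, $\ell^*_F$, $\codeg F$ and $\Vol(F)$ for the $h^*$-polynomial, local $h^*$-polynomial, codegree and normalized volume of the polytope $F\cap P$. For $F=\{0\}$ these are $1,1,0,1$. Faces of $\sigma^\vee$ are treated in the same way. A polytope is \emph{thin} if its local $h^*$-polynomial vanishes.

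Following \cite{BN08}, the \emph{stringy $E$-function} and the \emph{stringy Hodge numbers} of $P$ are given by
\[
\Est(P;u,v):=\frac1{(uv)^r}\sum_{F\le\sigma}(-u)^{\dim F}\,\ell^*_F(v/u)\,\ell^*_{F^*}(uv)=\sum_{i,j}(-1)^{i+j}h^{i,j}u^iv^j .
\]
The function $E=\Est(P)$ satisfies \cite[Proposition~3.2]{NS13}
\begin{equation}\label{sym}
E(u,v)=E(v,u)=(uv)^nE(u^{-1},v^{-1}).
\end{equation}

\subsection{The conjecture}

If $P$ comes from a nef-partition, then $\Est(P)$ is the stringy $E$-polynomial of an $n$-dimensional Calabi--Yau complete intersection \cite{BB96,BM03}. A general Gorenstein polytope comes with no such variety. Batyrev and Nill predicted that its stringy $E$-function nevertheless behaves as if there were one \cite[Conjecture~4.10]{BN08}. We prove their conjecture, in the formulation of \cite[Conjecture~3.3]{NS13}.

\begin{theorem}\label{BN}
Let $P$ be a Gorenstein polytope of Calabi--Yau dimension $n$, and let $E=\Est(P)$. Then:
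\begin{enumerate}
\item $E$ is a polynomial;
\item $E$ is zero or has degree $2n$;
\item $E(u,0)=(-u)^nE(u^{-1},0)$;
\item $\frac{d}{du}E(u,1)\big|_{u=1}=\frac n2\,E(1,1)$;
\item $\frac{d^2}{du^2}E(u,1)\big|_{u=1}=\frac{n(3n-5)}{12}\,E(1,1)$.
\end{enumerate}
\end{theorem}

Part (i) is due to Nill and Schepers \cite[Corollary~3.7]{NS13}. Part (ii) is the main application of the decomposition theorem of Knupfer and Nill \cite[Theorem~1.5]{KN26}, and (iv) follows from \eqref{sym}. The new statements are (iii) and (v). They were known when $P$ or $P^\times$ is a Cayley polytope of length $r$ \cite[Corollary~4.18]{BN08}, where a Calabi--Yau variety is available.

For manifolds, (iii) is Serre duality and (v) is the identity of Libgober and Wood \cite{LW90}. Batyrev extended the latter to singular varieties \cite{Bat00}, and Batyrev and Schaller derived identities for polytopes by applying it to toric varieties \cite{BS17}. Here (v) will be a special case of a reciprocity law for \emph{all} rational cones (Corollary~\ref{law}).

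A Gorenstein polytope is \emph{irreducible} if it is not a Gorenstein join \cite{NS13,KN26}. For such polytopes the results take a concrete form.

\begin{corollary}\label{low}
Let $P$ be an irreducible Gorenstein polytope with $n\ge1$. Then $\Est(P;u,0)=1+(-u)^n$. If $n=2$, then $P$ has the Hodge numbers of a K3 surface, and
\[
\sum_{F\le\sigma}(-1)^{\dim F}\Vol(F)\Vol(F^*)=24 .
\]
If $n=4$, then $h^{2,2}=44+4h^{1,1}-2h^{1,2}+4h^{1,3}$.
\end{corollary}

For $r=1$ the displayed formula is the well-known ``24'' identity for the edges of a reflexive $3$-polytope. The corollary gives such an identity in every odd dimension $d=2r+1$.

\subsection{The complete list of linear relations}

One may ask whether further identities should be added to the conjecture. Among linear ones, there are none.

\begin{theorem}\label{span}
For every $n\ge0$ the following subspaces of $\Q[u,v]$ coincide:
\begin{enumerate}[label=(\alph*)]
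\item the span of the stringy $E$-polynomials of Gorenstein polytopes of Calabi--Yau dimension $n$;
\item the span of the Hodge polynomials of compact K\"ahler $n$-folds with trivial canonical bundle;
\item the space of polynomials that satisfy \eqref{sym} and the identities (iii) and (v) of Theorem~\ref{BN}.
\end{enumerate}
This space is spanned by the Hodge polynomials of $n$-dimensional products of five manifolds: the elliptic curve, the K3 surface, the quintic threefold, its mirror, and the sextic fourfold.
\end{theorem}

So every stringy $E$-polynomial is a rational combination of Hodge polynomials of smooth projective Calabi--Yau varieties. The theorem is a Calabi--Yau counterpart of the description of the Hodge ring by Kotschick and Schreieder \cite{KS13}.

The analogy goes beyond Hodge numbers. We attach to $P$ an explicit lattice sum in two variables and prove that it is a weak Jacobi form of weight $0$ and index $n/2$ (Theorem~\ref{jacobi}). Its constant term is $\Est(P;u,1)$, up to a power of $u$.

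\subsection{Where the analogy ends}

Two further expectations from geometry fail. The first concerns holomorphic forms. On a compact connected K\"ahler fourfold with trivial canonical bundle they are parallel, so $h^{2,0}\le6$.

The second is the toric version of Reid's idea that Calabi--Yau varieties are connected by transitions \cite{Rei87}. An inclusion of reflexive polytopes gives a transition between the associated hypersurfaces. The reflexive $d$-polytopes, up to isomorphism, are connected by chains of inclusions for $d\le4$ \cite{KS98,KS00}. The question for general $d$ is discussed in \cite{Miu}.

\begin{theorem}\label{limits}\leavevmode
\begin{enumerate}
\item There is a Gorenstein simplex with $n=4$, $h^{0,0}=1$ and $h^{2,0}=22$.
\item For $d=22$, and for all sufficiently large $d$, there is a reflexive $d$-simplex that neither contains nor is contained in any other reflexive $d$-polytope.
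\end{enumerate}
\end{theorem}

We do not determine the smallest dimension in which connectedness fails.

\medskip

Section 2 introduces the theta series of a cone, states the main theorem and proves the results above. Section 3 proves the main theorem by subdividing the cone. Section 4 deduces modularity for Gorenstein polytopes.

\section{The main result}

\subsection{The theta series of a cone}

In this subsection $\sigma\subset M_\R$ is an arbitrary pointed rational cone of dimension $D$. We write $[\,\cdot\,]$ for the truth value $0$ or $1$ of a statement. We put $\ee(z):=e^{2\pi iz}$ and $q:=\ee(\tau)$, for $\tau$ in the upper half-plane $\HH$.

\begin{definition}
For $x\in M_\R$ and $y\in N_\R$ let
\[
\varphi_\sigma(x,y):=\sum_{F\le\sigma}(-1)^{\dim F}\,[\,y\le0\text{ on }F\,]\,[\,x\le0\text{ on }F^*\,].
\]
The \emph{theta series} of $\sigma$ is
\[
\Theta_\sigma(\alpha,\beta;\tau):=\sum_{\mu\in M,\ \nu\in N}\varphi_\sigma(\mu,\nu)\,q^{-\pro\mu\nu}\,\ee\bigl(\pro\mu\alpha+\pro\beta\nu\bigr),\qquad \alpha\in N_\C,\ \beta\in M_\C .
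\]
\end{definition}

Let $U\subset M_\R$ be the set of points whose values on the primitive ray generators of $\sigma^\vee$ all lie in $(0,1)$. Define $V\subset N_\R$ in the same way, using $\sigma$. Both sets are open. Every interior point of $\sigma$ has its small positive multiples in $U$, and likewise for $\sigma^\vee$ and $V$. We consider $\Theta_\sigma$ on
\[
\Omega:=\{(\alpha,\beta,\tau):\ \im\alpha/\im\tau\in V,\ \ \im\beta/\im\tau\in U\}.
\]

Let $S_F(\alpha)$ be the meromorphic continuation of $\sum_{\mu\in F\cap M}e^{\pro\mu\alpha}$, and define $S_{F^*}(\beta)$ similarly. Put
\[
Z_\sigma(\alpha,\beta):=\sum_{F\le\sigma}(-1)^{\dim F}S_F(\alpha)\,S_{F^*}(\beta).
\]
Finally, we need the functions of scalar arguments
\[
\vartheta(z):=\bigl(\ee(z/2)-\ee(-z/2)\bigr)\prod_{k\ge1}\frac{(1-q^k\ee(z))(1-q^k\ee(-z))}{(1-q^k)^2},\qquad
\kappa(\alpha,\beta):=\frac{\vartheta(\beta-\alpha)}{\vartheta(\alpha)\,\vartheta(\beta)} .
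\]
The zeros of $\vartheta$ are simple and form the lattice $\Z+\tau\Z$.

Fix a subdivision $\mathcal T$ of $\sigma$ into unimodular cones. A maximal cone $C$ of $\mathcal T$ is generated by a basis $p_1,\dots,p_D$ of $M$. We write $\beta=\sum_j\beta^C_jp_j$ and $\alpha^C_j=\pro{p_j}\alpha$, so that $\pro\beta\alpha=\sum_j\alpha_j^C\beta_j^C$. Sums over $C$ run over the maximal cones of $\mathcal T$.

\begin{theorem}\label{main}\leavevmode
\begin{enumerate}
\item The series $\Theta_\sigma$ converges absolutely and locally uniformly on $\Omega$. It contains no negative powers of $q$, and its terms with $q^0$ add up to $Z_\sigma(2\pi i\alpha,2\pi i\beta)$.
\item As meromorphic functions on $\Omega$,
\[
\Theta_\sigma(\alpha,\beta;\tau)=\sum_C\prod_{j=1}^D\kappa(\alpha^C_j,\beta^C_j).
\]
\end{enumerate}
\end{theorem}

The proof is given in Section 3. The constant term alone gives the following reciprocity law.

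\begin{corollary}\label{law}
Let $\alpha$ and $\beta$ be interior points of $\sigma^\vee$ and $\sigma$, respectively. Then there is a constant $c$ such that
\[
t^DZ_\sigma(t\alpha,t\beta)=c\Bigl(1-\frac{\pro\beta\alpha}{12}\,t^2\Bigr)+O(t^4)\qquad(t\to0).
\]
\end{corollary}

\begin{proof}
In Theorem~\ref{main}, fix generic complex arguments whose imaginary parts are interior to $\sigma^\vee$ and $\sigma$, and let $\im\tau\to\infty$. This gives the identity of meromorphic functions
\[
Z_\sigma(\alpha,\beta)=\sum_C\prod_j\Bigl(\frac1{1-e^{\beta^C_j}}-\frac1{1-e^{\alpha^C_j}}\Bigr).
\]
For nonzero scalars $a,b$ we have
\[
\frac t{1-e^{tb}}-\frac t{1-e^{ta}}=\Bigl(\frac1a-\frac1b\Bigr)\Bigl(1-\frac{ab}{12}t^2\Bigr)+O(t^4).
\]
Multiplying out, each cone $C$ contributes a constant multiple of $1-\pro\beta\alpha t^2/12$, up to $O(t^4)$. This proves the claim when all $\beta^C_j$ are nonzero.

Triangulating $F$ without new rays shows that $t^{\dim F}S_F(t\alpha)$ is holomorphic in $(t,\alpha)$ near $t=0$, provided that $\alpha$ is nonzero on the rays of $F$. The same holds for $F^*$ and $\beta$. Hence the Taylor coefficients of $t^DZ_\sigma(t\alpha,t\beta)$ are continuous at interior points, and the general case follows.
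\end{proof}

Now let $\sigma$ be the cone over a Gorenstein polytope. Then $tm\in U$ and $tw\in V$ for $0<t<1$. So $(zw,zm,\tau)\in\Omega$ whenever $0<\im z<\im\tau$.

\begin{theorem}\label{jacobi}
Let $P$ be a Gorenstein polytope of Calabi--Yau dimension $n$. The function
\[
J_P(z,\tau):=(-\vartheta(z))^D\,\Theta_\sigma(zw,zm;\tau)
\]
extends holomorphically to $\C\times\HH$. With $\zeta:=\ee(z)$, it satisfies
\begin{align*}
J_P(z+1,\tau)&=(-1)^nJ_P(z,\tau), & J_P(z+\tau,\tau)&=(-1)^nq^{-n/2}\zeta^{-n}J_P(z,\tau),\\
J_P(z,\tau+1)&=J_P(z,\tau), & J_P(z/\tau,-1/\tau)&=\ee(nz^2/2\tau)\,J_P(z,\tau).
\end{align*}
Its Fourier coefficients are integers, and $J_P=\zeta^{-n/2}\Est(P;\zeta,1)+O(q)$. Thus $J_P$ is a weak Jacobi form of weight $0$ and index $n/2$.
\end{theorem}

This is proved in Section 4. Borisov and Libgober showed that the elliptic genus of a toric Calabi--Yau hypersurface, the case $r=1$, is a weak Jacobi form \cite{BL00}. Our series is modelled on their lattice sums; see also \cite{BG01}. For indefinite theta series defined by sign functions on cones we refer to \cite{Pol,WR16}.

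\subsection{The Libgober--Wood identity}

We recall some facts on local $h^*$-polynomials from \cite[Section~2.2]{NS13}, keeping the convention used there for Stanley's $g$-polynomial. By definition,
\[
\ell^*_F=\sum_{G\le F}(-1)^{\dim F-\dim G}\,h^*_G\;g([G,F]).
\]
We have $\ell^*_F(t)=t^{\dim F}\ell^*_F(1/t)$, and $0\le\ell^*_F\le h^*_F$ coefficientwise. In particular, $t^{\codeg F}$ divides $\ell^*_F$. For $G<H$, Stanley's convolution identity states that
\[
\sum_{G\le F\le H}(-1)^{\dim F}g([G,F])\,g([F,H]^*)=0,
\]
where $[F,H]^*\cong[H^*,F^*]$ is the dual poset.

\begin{lemma}\label{chi}
For a Gorenstein polytope $P$ and $u=e^t$,
\[
u^r\Est(P;u,1)=\sum_{F\le\sigma}(-1)^{\dim F}h^*_F(u)\,h^*_{F^*}(u)=(1-u)^DZ_\sigma(tw,tm).
\]
\end{lemma}

\begin{proof}
By palindromicity the left side is $\sum_F(-1)^{\dim F}\ell^*_F(u)\ell^*_{F^*}(u)$. Insert the definitions of $\ell^*_F$ and $\ell^*_{F^*}$. The coefficient of $h^*_Gh^*_{H^*}$ is $(-1)^{\dim G}$ for $G=H$, and it vanishes for $G<H$ by the convolution identity. The second equality is the definition of the $h^*$-polynomial, since $\dim F+\dim F^*=D$.
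\end{proof}

\begin{proof}[Proof of Theorem~\ref{BN}(iv) and (v)]
Put $\chi:=E(1,1)$. Lemma~\ref{chi} gives
\[
e^{-nt/2}E(e^t,1)=\bigl(-2\sinh(t/2)\bigr)^DZ_\sigma(tw,tm).
\]
We apply Corollary~\ref{law} with $\pro mw=r$. Since $n=D-2r$, we get
\begin{equation}\label{variance}
e^{-nt/2}E(e^t,1)=\chi\Bigl(1+\frac D{24}t^2\Bigr)\Bigl(1-\frac r{12}t^2\Bigr)+O(t^4)=\chi\Bigl(1+\frac n{24}t^2\Bigr)+O(t^4).
\end{equation}
Write $E(u,1)=\sum_i\chi_iu^i$. Then \eqref{variance} says that $\sum_i\chi_i(i-\frac n2)=0$ and $\sum_i\chi_i(i-\frac n2)^2=\frac n{12}\chi$. The first equation is (iv). Together they give
\[
\sum_i i(i-1)\chi_i=\Bigl(\frac n{12}+\frac{n^2}4-\frac n2\Bigr)\chi=\frac{n(3n-5)}{12}\,\chi .\qedhere
\]
\end{proof}

\subsection{Split faces and Serre duality}

Suppose that $\sigma=F\oplus G$ for two faces with complementary linear spans. Write $m=m_F+m_G$ accordingly. Let $w_F$ be the functional equal to $w$ on $F$ and to $0$ on $G$, and put $w_G:=w-w_F$.

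\begin{definition}
A face $F$ is \emph{split} if there is such a complement $G$ with $m_F\in M$ and $w_F\in N$.
\end{definition}

The complement of a split face is unique and is again split. Recall from \cite{KN26} that $P$ is a \emph{degree join} of $F$ and $G$ if $\sigma=F\oplus G$ and $\codeg F+\codeg G=r$.

The following inequality and its proof are due to Nill and Schepers \cite[Theorem~3.6]{NS13}, who also studied the case of equality. We include the argument to have that case in the form we need.

\begin{lemma}\label{split}
Every face satisfies $\codeg F+\codeg F^*\ge r$, with equality if and only if $F$ is split. If $F$ is split with complement $G$, then $P$ is a degree join of $F$ and $G$, and $P^\times$ is a degree join of $F^*$ and $G^*$.
\end{lemma}

\begin{proof}
Choose lattice points $f\in\relint F$ and $f'\in\relint F^*$ with $\pro fw=\codeg F$ and $\pro m{f'}=\codeg F^*$. Put $x:=m-f$ and $y:=w-f'$, so that $\pro xy=r-\codeg F-\codeg F^*$.

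Write $x=x_0+x_1$, where $x_0\in\lin F$ and $x_1$ is a strictly positive combination of the vertices $p$ of $P$ outside $F$. Write $y=y_0+y_1$ in the same way, using the vertices $p'$ of $P^\times$ outside $F^*$. As $\pro{x_0}{y_0}=0$,
\[
\pro xy=\pro x{y_1}+\pro{x_1}y-\pro{x_1}{y_1}.
\]
For $p'\notin F^*$ we have $\pro f{p'}\ge1$, so $\pro x{p'}\le0$. Likewise $\pro py\le0$ for $p\notin F$. Hence all three terms are at most $0$, which proves the inequality.

If equality holds, then $\pro p{p'}=\pro x{p'}=\pro py=0$ for all $p\notin F$ and $p'\notin F^*$. Let $G$ be the face of $\sigma$ on which all $p'\notin F^*$ vanish. It contains every vertex outside $F$. Every vertex of $P^\times$ vanishes on $\lin F\cap\lin G$, so this intersection is zero and $\sigma=F\oplus G$. Moreover $x\in G$, and $y$ vanishes on $G$. Thus $m_F=f$ and $w_F=y$ are lattice points.

Conversely, let $F$ be split. Then $m_F\in\relint F$ and $w_G\in\relint F^*$ are lattice points whose heights add up to $\pro{m_F}{w_F}+\pro{m_G}{w_G}=r$. So equality holds, with $\codeg F=\pro{m_F}{w_F}$ and $\codeg F^*=\pro{m_G}{w_G}$. The same formulas for $G$ give the last claim.
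\end{proof}

Next we use the decomposition theory of \cite{KN26}. It singles out the \emph{centrally thin} Gorenstein polytopes, which are thin and have Calabi--Yau dimension $-1$. We need three facts about them.
\begin{enumerate}[label=(K\arabic*)]
\item Degree joins are associative, and the factors of a Gorenstein degree join are Gorenstein \cite[Proposition~2.5]{KN26}.
\item A centrally thin factor of a Gorenstein degree join splits off as a factor of a free join \cite[Lemma~2.8 and Proposition~2.15]{KN26}.
\item A Gorenstein polytope is thin if and only if it is centrally thin or is a free join of two Gorenstein polytopes, one of them centrally thin \cite[Theorem~2.18]{KN26}.
\end{enumerate}
Together these show that a Gorenstein degree join with a thin factor is thin.

We also use two results on a Gorenstein polytope $Q$ that is not thin \cite[Proposition~6.9 and Corollary~6.12]{BKN}: the dual $Q^\times$ is not thin, and $\deg\ell^*_Q=\deg h^*_Q$. The leading coefficient of $h^*_Q$ is $1$. So, by palindromicity, the lowest term of $\ell^*_Q$ is exactly $t^{\codeg Q}$.

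\begin{proposition}\label{boundary}
Let $P$ be a Gorenstein polytope that is not thin, and put $n(F):=\dim F-2\codeg F$. Then
\[
\Est(P;u,0)=\sum_{F\text{ split}}(-u)^{n(F)} .
\]
\end{proposition}

\begin{proof}
The summand of $F$ in $\Est(P)$ is divisible by $v^{\codeg F+\codeg F^*-r}$. By Lemma~\ref{split}, only split faces contribute at $v=0$.

Let $F$ be split. Each of $F$ and $F^*$ is zero, or the whole cone, or a factor of a degree join decomposition of $P$ or $P^\times$. As neither $P$ nor $P^\times$ is thin, the lowest terms of $\ell^*_F$ and $\ell^*_{F^*}$ are $t^{\codeg F}$ and $t^{\codeg F^*}$. So $F$ contributes
\[
(-u)^{\dim F}u^{\codeg F^*-\codeg F-r}=(-u)^{n(F)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{BN}(iii)]
If $P$ is thin, then $E=0$ by \cite[Theorem~1.5]{KN26}. Otherwise apply Proposition~\ref{boundary}. Passing to the complement is an involution on split faces, and $n(F)+n(G)=n$.
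\end{proof}

\begin{proof}[Proof of Corollary~\ref{low}]
Free joins are Gorenstein joins, so $P$ is not thin by (K3). A split face other than $\{0\}$ and $\sigma$ would make $P$ a degree join, and $w=w_F+w_G$ would make it a Cayley join of the same faces. This is the definition of a Gorenstein join. Hence $E(u,0)=1+(-u)^n$.

For $n=2$ it follows from \eqref{sym} that $(\chi_0,\chi_1,\chi_2)=(2,h^{1,1},2)$. Then \eqref{variance} gives $\chi=24$ and $h^{1,1}=20$. The volume formula is Lemma~\ref{chi} at $u=1$.

For $n=4$ we have $\chi_0=\chi_4=2$, $\chi_1=\chi_3=h^{1,1}-h^{1,2}+h^{1,3}$ and $\chi_2=h^{2,2}-2h^{1,2}$. Now \eqref{variance} reads $\chi_2=44+4\chi_1$.
\end{proof}

\subsection{The ring of stringy $E$-polynomials}

\begin{proof}[Proof of Theorem~\ref{span}]
Let $H_n$ be the space of polynomials satisfying \eqref{sym}, and let $R_n\subset H_n$ be the space in (c). It contains the space (a) by Theorem~\ref{BN}. It contains (b) by Serre duality and \cite{LW90}.

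The five manifolds are toric Calabi--Yau hypersurfaces, so their Hodge polynomials are stringy $E$-polynomials of reflexive simplices \cite{BB96}. Free joins multiply stringy $E$-polynomials and add Calabi--Yau dimensions \cite[Section~4]{NS13}. For $n=0$ we have $\Est([0,2])=2$. It therefore suffices to show that $R_n$ is spanned by products of the five Hodge polynomials.

\emph{Step 1: Serre duality.} In the graded ring $\bigoplus_nH_n$ consider
\[
X:=(1-u)(1-v)\in H_1,\qquad Y:=\tfrac14(1+u)(1+v)\in H_1,\qquad L:=uv\in H_2 .
\]
For $E\in H_n$ there is a unique binary form $\Phi$ of degree $n$ such that $E$ and $\Phi(X,Y)$ agree at $v=0$. By \eqref{sym}, their difference lies in $L\cdot H_{n-2}$. By induction, $X,Y,L$ generate the ring, as in \cite{KS13}.

Identity (iii) says that $\Phi(X,Y)=\Phi(X,-Y)$. So $R_n$ lies in $\Q[X,Y^2,L,YL]=\Q[X,K,T,W]$, where
\[
K:=Y^2+2L,\qquad T:=YL,\qquad W:=3L-K
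\]
have degrees $2,3,2$. They satisfy
\begin{equation}\label{cubic}
27T^2=K^3-3KW^2-2W^3 .
\end{equation}

\emph{Step 2: the Libgober--Wood identity.} For $E\in H_n$ the function $e^{-nt/2}E(e^t,1)$ is even in $t$. Define $\chi(E)$ and $\lambda(E)$ by
\[
e^{-nt/2}E(e^t,1)=\chi(E)\Bigl(1+\frac n{24}t^2\Bigr)+\lambda(E)\,t^2+O(t^4).
\]
Identity (v) is equivalent to $\lambda(E)=0$. The map $\chi$ is multiplicative, and $\lambda(EE')=\chi(E)\lambda(E')+\lambda(E)\chi(E')$.

The pair $(\chi,\lambda)$ equals $(0,0)$, $(1,\frac1{12})$, $(1,-\frac1{12})$ on $X,Y,L$. Hence it equals $(3,0)$, $(1,0)$, $(0,-\frac14)$ on $K,T,W$.

By \eqref{cubic}, any $E\in R_n$ is a combination of monomials $X^iK^jT^kW^l$ with $k\le1$. On such a monomial $\lambda$ is nonzero exactly when $i=0$ and $l=1$. There is at most one monomial of this kind in each degree, so it does not occur in $E$. The other monomials are products of $X,K,T,XW,W^2,W^3$, and $W^3$ can be eliminated by \eqref{cubic}. Thus $\bigoplus_nR_n$ is the algebra generated by
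\[
X,\quad K,\quad T,\quad XW,\quad W^2\qquad\text{(of degrees }1,2,3,3,4).
\]

\emph{Step 3: low degrees.} The elliptic curve $A$ has Hodge polynomial $X$. The space $R_2$ has dimension at most $2$. It is spanned by $A^2$ and the K3 surface $S$, whose Euler numbers are $0$ and $24$.

The space $R_3$ has dimension at most $4$. For $A^3$, $A\times S$, the quintic and its mirror, the vectors $(h^{0,0},h^{1,0},h^{1,1},h^{2,1})$ are
\[
(1,3,9,9),\quad(1,1,21,21),\quad(1,0,1,101),\quad(1,0,101,1).
\]
These are linearly independent.

Finally, $R_4/XR_3$ has dimension at most $2$. The pair $(E(1,1),E(0,1))$ vanishes on $XR_3$. It equals $(576,4)$ for $S^2$ and $(2610,2)$ for the sextic, so these two span the quotient.
\end{proof}

\subsection{Simplices from codes}

Both examples in Theorem~\ref{limits} use the correspondence between lattice simplices and codes, cf.\ \cite{BH13}. Let $a$ divide $D$. Let $\Gamma\subset(\Z/a)^D$ be a subgroup such that the all-ones vector $\one$ lies in both $\Gamma$ and $\Gamma^\perp$. The lattices
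\[
M:=\{x\in\Z^D: x\bmod a\in\Gamma\},\qquad N:=\tfrac1a\{y\in\Z^D: y\bmod a\in\Gamma^\perp\}
\]
are dual to each other. Take $\sigma=\R^D_{\ge0}$, $m=\one$ and $w=\frac1a\one$. The vectors $ae_i$ are the vertices of a Gorenstein simplex $P(\Gamma)$ of index $D/a$. Its dual is isomorphic to $P(\Gamma^\perp)$.

\begin{proof}[Proof of Theorem~\ref{limits}(i)]
Let $\Gamma=\Gamma^\perp\subset(\Z/3)^{12}$ be the ternary Golay code, with the signs of the coordinates chosen so that $\one\in\Gamma$. Its nonzero weights are $6,9,12$, and it has $24$ words of weight $12$. Here $r=n=4$. The simplex is not thin, since $m$ lies in the open parallelepiped spanned by its vertices.

The coordinate face $F$ with index set $I$ is split exactly when the indicator vector of $I$ is a codeword, and then $n(F)=|I|/3$. Adding $\one$ identifies the $0/1$-words with the $24$ words of weight $12$. They are closed under complement, so apart from $0$ and $\one$ they all have weight $6$. Proposition~\ref{boundary} gives $\Est(u,0)=1+22u^2+u^4$.
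\end{proof}

This example is suggested by the role of ternary codes in superconformal field theory \cite{GJF}.

\begin{proof}[Proof of Theorem~\ref{limits}(ii)]
Take $a=D=d+1$, so that $P(\Gamma)$ is reflexive. It suffices to find $\Gamma$ such that the only lattice points of $P(\Gamma)$ and of $P(\Gamma^\perp)$ are the vertices and the interior point. Indeed, a reflexive subpolytope has the same interior point, so it must use all the vertices. Larger reflexive polytopes are then excluded by duality.

The group $B:=\one^\perp/\langle\one\rangle\cong(\Z/D)^{D-2}$ carries a perfect pairing. Its subgroups $\bar\Gamma$ correspond to the admissible codes $\Gamma$, compatibly with orthogonal complements. Choose $\bar\Gamma$ uniformly at random among the free direct summands of rank $h:=\lfloor(D-2)/2\rfloor$. Then $\bar\Gamma^\perp$ is uniformly distributed among those of rank $D-2-h$.

The automorphisms of $B$ act transitively on the elements of a given order $k$. A free summand of rank $j$ contains $k^j\prod_{\ell\mid k}(1-\ell^{-j})$ of these elements, where $\ell$ runs over primes. So a fixed element of order $k$ lies in $\bar\Gamma$ with probability at most $k^{-h}$, and likewise for $\bar\Gamma^\perp$.

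The lattice points of $P(\Gamma)$ are the $x\in\Z^D_{\ge0}$ with coordinate sum $D$ whose class lies in $\bar\Gamma$. If $x\ne\one$, then $x$ has a zero coordinate. So if its class has order $k$, all coordinates of $x$ are divisible by $D/k$. For $k=1$ this makes $x$ a vertex. For $k\ge2$ it leaves at most $\binom{D+k-1}k$ possibilities. Hence the probability that $P(\Gamma)$ or $P(\Gamma^\perp)$ has an unwanted lattice point is at most
\[
2\sum_{k\mid D,\ k\ge2}\binom{D+k-1}k\,k^{-h}.
\]
The terms with $k<25$ are bounded by a polynomial in $D$ times $2^{-h}$. The others are at most $4^D25^{-h}\le125\,(4/5)^D$ each. So the bound tends to $0$ as $D\to\infty$. For $D=23$ it equals $2\binom{45}{23}23^{-10}<0.2$.
\end{proof}

\section{Subdividing the cone}

In this section $\sigma$ is again an arbitrary pointed rational cone of dimension $D$, with a unimodular subdivision $\mathcal T$.

\subsection{Additivity}

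Call $(x,y)\in M_\R\times N_\R$ \emph{generic} if all coordinates $x^C_j$ and $y^C_j$ are nonzero, for every maximal cone $C$.

\begin{lemma}\label{additive}
For generic $(x,y)$,
\[
\varphi_\sigma(x,y)=\sum_C\varphi_C(x,y)=\sum_C\prod_{j=1}^D\bigl([x^C_j<0]-[y^C_j<0]\bigr).
\]
In particular, $\varphi_\sigma(x,y)\ne0$ implies $\pro xy<0$.
\end{lemma}

\begin{proof}
Expanding the product gives the definition of $\varphi_C$. The product vanishes unless $x^C_jy^C_j<0$ for all $j$. So only the first equality needs proof.

For a face $F$ of $\sigma$, we have $x\le0$ on $F^*$ if and only if $-x\in\sigma+\lin F$. The same holds for the faces of $C$. For $\rho\in\mathcal T$, let $F(\rho)$ be the smallest face of $\sigma$ containing $\rho$. The cone $\sigma+\lin F(\rho)=\sigma+\lin\rho$ is subdivided by the cones $C+\lin\rho$ with $C\supset\rho$. By genericity, $-x$ lies on the boundary of none of them. Therefore
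\[
\sum_C\varphi_C(x,y)=\sum_{\rho\in\mathcal T}(-1)^{\dim\rho}\,[\,y\le0\text{ on }\rho\,]\,[\,x\le0\text{ on }F(\rho)^*\,].
\]
It remains to show that, for each face $F$,
\begin{equation}\label{euler}
\sum_{\rho:\,F(\rho)=F}(-1)^{\dim\rho}\,[\,y\le0\text{ on }\rho\,]=(-1)^{\dim F}\,[\,y\le0\text{ on }F\,].
\end{equation}

Let $\rho$ be any pointed cone such that $y$ is nonzero on each of its rays. If $y\le0$ on $\rho$, then $\relint\rho\cap\{y\le0\}$ is an open cell of dimension $\dim\rho$. Otherwise this set is empty or a half-open cell. So its Euler characteristic with compact supports is $(-1)^{\dim\rho}[\,y\le0\text{ on }\rho\,]$. Now \eqref{euler} follows, because $\relint F$ is the disjoint union of the sets $\relint\rho$ with $F(\rho)=F$.
\end{proof}

\subsection{Convergence and the constant term}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Let $(\mu,\nu)\in M\times N$ and $(b,a)\in U\times V$. On a primitive ray generator of $\sigma^\vee$, the point $\mu$ takes an integer value and $b$ takes a value in $(0,1)$. So $\mu-b$ is nonpositive there exactly when $\mu$ is. The same applies to $\nu$ and $a$. Hence
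\begin{equation}\label{shift}
\varphi_\sigma(\mu,\nu)=\varphi_\sigma(\mu-b,\nu-a).
\end{equation}
Suppose that $\varphi_\sigma(\mu,\nu)\ne0$. The point $(\mu-b,\nu-a)$ is generic for a dense set of $(b,a)$. By Lemma~\ref{additive} and continuity,
\begin{equation}\label{support}
\pro{\mu-b}{\nu-a}\le0\qquad\text{for all }(b,a)\in\overline U\times\overline V .
\end{equation}

Fix dual Euclidean norms on $M_\R$ and $N_\R$. Assume that the closed $\varepsilon$-balls around $b$ and $a$ lie in $U$ and $V$. Moving one of $b,a$ inside its ball improves \eqref{support} to
\[
-\pro{\mu-b}{\nu-a}\ge\varepsilon\max(|\mu-b|,|\nu-a|).
\]
For $a=\im\alpha/\im\tau$ and $b=\im\beta/\im\tau$, the term of $\Theta_\sigma$ indexed by $(\mu,\nu)$ has absolute value
\[
|\varphi_\sigma(\mu,\nu)|\;|q|^{\pro ba-\pro{\mu-b}{\nu-a}} .
\]
Since $\varphi_\sigma$ is bounded, the series converges absolutely and locally uniformly on $\Omega$.

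Taking $a=0$ and $b=0$ in \eqref{support} gives $\pro\mu\nu\le0$, so no negative powers of $q$ occur. Suppose in addition that $\pro\mu\nu=0$. Taking $a=0$ gives $\pro b\nu\ge0$ for all $b\in U$, so $\nu\in\sigma^\vee$. Likewise $\mu\in\sigma$.

On the other hand, for arbitrary $\mu\in\sigma$ and $\nu\in\sigma^\vee$ the definition of $\varphi_\sigma$ becomes
\[
\varphi_\sigma(\mu,\nu)=\sum_F(-1)^{\dim F}[\mu\in F]\,[\nu\in F^*].
\]
Every nonzero summand here has $\pro\mu\nu=0$. So the terms with $q^0$ add up to $Z_\sigma(2\pi i\alpha,2\pi i\beta)$.
\end{proof}

\subsection{Kronecker's identity}

The function $\vartheta$ is odd, is invariant under $\tau\mapsto\tau+1$, and satisfies the classical laws
\begin{equation}\label{thetalaws}
\begin{gathered}
\vartheta(z+1)=-\vartheta(z),\qquad\vartheta(z+\tau)=-q^{-1/2}\ee(-z)\,\vartheta(z),\\
\vartheta(z/\tau;-1/\tau)=\tau^{-1}\ee(z^2/2\tau)\,\vartheta(z;\tau).
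\end{gathered}
\end{equation}
So $\kappa$ has period $1$ in each of $\alpha,\beta,\tau$, and
\begin{equation}\label{kappalaws}
\begin{gathered}
\kappa(\alpha+\tau,\beta)=\ee(\beta)\,\kappa(\alpha,\beta),\qquad\kappa(\alpha,\beta+\tau)=\ee(\alpha)\,\kappa(\alpha,\beta),\\
\kappa(\alpha/\tau,\beta/\tau;-1/\tau)=\tau\,\ee(-\alpha\beta/\tau)\,\kappa(\alpha,\beta;\tau).
\end{gathered}
\end{equation}

Put $(s)_\infty:=\prod_{k\ge0}(1-q^ks)$. For $|q|<|s|,|s'|<1$, Kronecker's identity \cite[Chapter~VIII]{Wei76} states that
\[
\Bigl(\sum_{k,l\ge0}-\sum_{k,l<0}\Bigr)q^{kl}s^ks'^{\,l}=\frac{(q)_\infty^2\,(ss')_\infty\,(q/ss')_\infty}{(s)_\infty(q/s)_\infty(s')_\infty(q/s')_\infty}.
\]
Substitute $s=q\,\ee(-\alpha)$ and $s'=\ee(\beta)$, and multiply by $\ee(\beta)$. With $a=\im\alpha/\im\tau$ and $b=\im\beta/\im\tau$ in $(0,1)$, this gives the absolutely convergent expansion
\begin{equation}\label{kronecker}
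\sum_{k,l\in\Z}\bigl([k<b]-[l<a]\bigr)\,q^{-kl}\,\ee(k\alpha+l\beta)=\kappa(\alpha,\beta).
\end{equation}
Shifting the summation indices shows that the left side obeys the first two laws in \eqref{kappalaws}. Hence \eqref{kronecker} holds for all $a,b\notin\Z$.

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $(\alpha,\beta,\tau)\in\Omega$, and put $a=\im\alpha/\im\tau$ and $b=\im\beta/\im\tau$. By density we may assume that no coordinate $a^C_j$ or $b^C_j$ is an integer. Then $(\mu-b,\nu-a)$ is generic for all lattice points $\mu,\nu$. By \eqref{shift} and Lemma~\ref{additive},
\[
\varphi_\sigma(\mu,\nu)=\sum_C\prod_j\bigl([\mu^C_j<b^C_j]-[\nu^C_j<a^C_j]\bigr).
\]
Since $C$ is unimodular, the coordinates $\mu^C_j$ and $\nu^C_j$ run independently through $\Z$. So the contribution of $C$ to $\Theta_\sigma$ is a product of $D$ series of the form \eqref{kronecker}.
\end{proof}

\section{From theta series to Jacobi forms}

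Theorem~\ref{main}(ii) continues $\Theta_\sigma$ to a meromorphic function on $N_\C\times M_\C\times\HH$. By \eqref{kappalaws}, it is invariant under translating $\alpha$ by $N$, $\beta$ by $M$, and $\tau$ by $1$. Moreover, for $\mu\in M$ and $\nu\in N$,
\begin{equation}\label{laws}
\begin{gathered}
\Theta_\sigma(\alpha+\tau\nu,\beta)=\ee(\pro\beta\nu)\,\Theta_\sigma(\alpha,\beta),\qquad
\Theta_\sigma(\alpha,\beta+\tau\mu)=\ee(\pro\mu\alpha)\,\Theta_\sigma(\alpha,\beta),\\
\Theta_\sigma(\alpha/\tau,\beta/\tau;-1/\tau)=\tau^D\,\ee(-\pro\beta\alpha/\tau)\,\Theta_\sigma(\alpha,\beta;\tau).
\end{gathered}
\end{equation}

The summands in Theorem~\ref{main}(ii) have many poles on the line spanned by $(w,m)$, and some may be singular along the whole line. To see that these poles cancel, we use the modular group to move them into the region of convergence. This device comes from Liu's proof of the rigidity theorems \cite{Liu95}.

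\begin{proof}[Proof of Theorem~\ref{jacobi}]
\emph{Step 1: no poles away from the lattice.} Let $z=s\tau+s'$ with $s,s'\in\R$ not both integers. We claim that $\Theta_\sigma$ is holomorphic near $(zw,zm,\tau)$.

If $0<s<1$, this point lies in $\Omega$. If $s\notin\Z$, we reduce to that case by translating by an integer multiple of $\tau(w,m)$ and using \eqref{laws}. If $s\in\Z$, then $s'\notin\Z$ and $z/\tau=-s'\cdot(-1/\tau)+s$. So the last law in \eqref{laws} reduces this case to the previous one.

Hence $\theta(z,\tau):=\Theta_\sigma(zw,zm;\tau)$ is holomorphic for $z\notin\Z+\tau\Z$. It has period $1$ in $z$ and in $\tau$. Since $\pro mw=r$, it also satisfies
\begin{equation}\label{line}
\theta(z+\tau,\tau)=q^r\zeta^{2r}\,\theta(z,\tau),\qquad
\theta(z/\tau,-1/\tau)=\tau^D\,\ee(-rz^2/\tau)\,\theta(z,\tau).
\end{equation}

\emph{Step 2: the pole at $z=0$ has order at most $D$.} Fix $\tau$. Let $\beta\in M_\R$ be close to $m$, with all $\beta^C_j\ne0$. The numbers $w^C_j$ are positive. So each function $z\mapsto\kappa(zw^C_j,z\beta^C_j)$ has at most a simple pole at $0$. It has no other pole in a small disc $|z|\le\delta$, where $\delta$ can be chosen independently of $\beta$.

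Thus $z^D\Theta_\sigma(zw,z\beta;\tau)$ is holomorphic on this disc. By Step 1, as $\beta\to m$ it converges to $z^D\theta(z,\tau)$ uniformly on the circle $|z|=\delta$. By Cauchy's formula the limit extends holomorphically over the disc, and the extension is holomorphic in $\tau$ as well. By periodicity and \eqref{line}, the same bound holds at all lattice points. Therefore $J_P=(-\vartheta)^D\theta$ is holomorphic on $\C\times\HH$.

\emph{Step 3: transformation laws and Fourier expansion.} The four laws for $J_P$ follow from \eqref{thetalaws}, \eqref{line} and $n=D-2r$.

As $J_P$ is holomorphic, its Fourier expansion can be computed in the region $0<\im z<\im\tau$. There Theorem~\ref{main}(i) expresses $\theta$ as an absolutely convergent series in $\zeta^{\pm1}$ and $q$. Its coefficients are integers, and it has no negative powers of $q$. The function $\vartheta$ is a power series in $q$ over $\Z[\zeta^{\pm1/2}]$. So $J_P$ has integer coefficients and no negative powers of $q$. By Lemma~\ref{chi}, its constant term is
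\[
(\zeta^{-1/2}-\zeta^{1/2})^D\,\frac{\zeta^r\Est(P;\zeta,1)}{(1-\zeta)^D}=\zeta^{-n/2}\Est(P;\zeta,1).\qedhere
\]
\end{proof}

\end{document}
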